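\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[all]{xy}
\setlist[enumerate]{font=\normalfont}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sh}{\mathrm{sh}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\title{When is a Mayer--Vietoris square a pushout?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hall and Rydh proved that flat Mayer--Vietoris squares over $G$-rings are pushouts of algebraic stacks. We show that this can fail over a two-dimensional regular local ring, and we identify the obstruction as a group of $\Z$-torsors. This gives necessary and sufficient criteria with no noetherian or separation hypotheses. For noetherian bases, the optimal replacement for the $G$-ring condition is that completion creates no new branches.
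\end{abstract}
\maketitle

\section{Introduction}
If a scheme is the union of two open subschemes, then compatible morphisms on the two pieces glue. Formal gluing asks for the same conclusion when one piece is replaced by a completion. We work in the following setting of Hall and Rydh \cite{HR}.

\begin{definition}
Let $j$ be a quasi-compact open immersion of algebraic stacks, with closed complement $Z$, and let $f$ be flat. The cartesian diagram
\begin{equation}\label{E:sq}
\vcenter{\xymatrix{U'\ar[r]\ar[d] & X'\ar[d]^f\\ U\ar[r]^j & X}}
\end{equation}
is a \emph{flat Mayer--Vietoris square} if $f$ becomes an isomorphism over every $T\to X$ whose image misses $U$.
\end{definition}

We have built the quasi-compactness of $j$ into the definition. It is automatic for locally noetherian $X$, and without it even functions need not glue \cite[Ex.~3.13]{HR}. We call the square a \emph{pushout} if
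\[
\Phi_W\colon \Hom(X,W)\to \Hom(X',W)\times_{\Hom(U',W)}\Hom(U,W)
\]
is an equivalence for every algebraic stack $W$. No finiteness or separation condition is imposed on $W$.

The functor $\Phi_W$ is an equivalence if $W$ is Deligne--Mumford or has quasi-affine diagonal \cite[Thms.~B, E]{HR}; this extends results of Moret-Bailly \cite{MB} and Bhatt \cite{Bh}. The main theorem of Hall and Rydh \cite[Thm.~A]{HR} says that the square is a pushout if $X$ is locally the spectrum of a $G$-ring. The same hypothesis appears in the gluing theorem for stacks of \cite[Thm.~A.0.1]{HFIS}, and excellence appears in that of \cite{AY}. We determine what should replace it.

Call the square \emph{strictly local} if $X$ and $X'$ are spectra of strictly henselian local rings and $Z\neq\emptyset$. For an integral scheme $T$, let $T^+$ be its normalization in an algebraic closure of its function field. All cohomology is \'etale.

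\begin{maintheorem}\label{MT:local}
Let \eqref{E:sq} be a strictly local flat Mayer--Vietoris square.
\begin{enumerate}
\item If $X$ is normal, then the square is a pushout if and only if
\[H^1(U'\times_X X^+,\Z)=0.\]
\item For arbitrary $X$, the square is a pushout after every finite base change if and only if $H^1(U'\times_X T^+,\Z)=0$ for every integral closed subscheme $T\subseteq X$.
\end{enumerate}
\end{maintheorem}

With finite coefficients these groups vanish, by Gabber's rigidity theorem \cite[Exp.~XX, Thm.~2.1.1]{ILO}. So the obstruction is the failure of rigidity for non-torsion coefficients.

There is also a global criterion. Let $T\to X$ be a strictly henselian local scheme whose closed point lies over $Z$. That point lifts uniquely to $T\times_XX'$, and we write $T^\natural$ for the strict henselization there.

\begin{maintheorem}\label{MT:global}
A flat Mayer--Vietoris square of algebraic stacks is a pushout after every base change if and only if $H^1(U\times_XT^\natural,\Z)=0$ for every normal $T$ as above.
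\end{maintheorem}

For noetherian bases this becomes a classical condition. We say that a locally noetherian algebraic stack $X$ \emph{has algebraic branches} if, for every local ring $B$ essentially of finite type over $X$, the henselization $B^h$ and the completion $\widehat B$ have the same number of minimal primes.

\begin{maintheorem}\label{MT:noeth}
For a locally noetherian algebraic stack $X$, the following are equivalent.
\begin{enumerate}
\item $X$ has algebraic branches.
\item Every flat Mayer--Vietoris square over a local ring essentially of finite type over $X$ is a pushout.
\end{enumerate}
If they hold, then every flat Mayer--Vietoris square over $X$ is a pushout, and remains one after arbitrary base change.
\end{maintheorem}

Thus rings with algebraic branches form the largest class of noetherian rings that is closed under algebras essentially of finite type and for which the conclusion of \cite[Thm.~A]{HR} holds. The class contains all rings with geometrically normal formal fibers and all rings of dimension at most one. A Nagata ring belongs to it if and only if its formal fibers are geometrically unibranch (Proposition~\ref{P:fibers}). In dimension two, the conclusion can fail.

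\begin{maintheorem}\label{MT:example}
There is a two-dimensional regular local $\mathbb C$-algebra $A$ such that the square formed by $\Spec\widehat A\to\Spec A$ and the punctured spectrum is not a pushout.
\end{maintheorem}

As in \cite{HR}, we pull back a presentation of $W$ and try to glue the resulting smooth algebraic spaces. N\'eron--Popescu desingularization of $f$ is no longer available. We glue quasi-separated spaces by a deformation argument, using the affine \'etale neighborhoods of \cite{AHHR}. The main difficulty is that our spaces need not be quasi-separated. We show that each of their geometric fibers carries a torsor under a $\Q$-vector space on which this defect disappears. The cohomological hypothesis allows us to lift to these torsors. In the other direction, a nontrivial $\Z$-torsor produces a smooth group $G$ for which $\Phi_{BG}$ is not an equivalence.

\begin{remark}
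For a single square over a non-normal base, with no base change allowed, we prove only a sufficient condition (Theorem~\ref{T:suff}).
\end{remark}

\subsection*{Overview}
Section~\ref{S:prelim} collects the results of \cite{HR} that we use and some reductions. In Section~\ref{S:qs} we glue quasi-separated algebraic spaces, and in Section~\ref{S:bounded} we construct the torsors just mentioned. Theorems~\ref{MT:local}, \ref{MT:global} and~\ref{MT:example} are proved in Section~\ref{S:pushouts}, and Theorem~\ref{MT:noeth} in Section~\ref{S:noeth}.

\section{Preliminaries}\label{S:prelim}
We follow the conventions of \cite{SP} and write qcqs for quasi-compact and quasi-separated. A \emph{triple with values in $W$} is an object of the target of $\Phi_W$. A \emph{triple of algebraic spaces} $(Y',Y_U)$ consists of algebraic spaces over $X'$ and $U$ and an isomorphism between their pull-backs to $U'$. A triple of either kind is \emph{effective} if it comes from $X$.

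Omitting flatness from our definition gives a \emph{weak} Mayer--Vietoris square. It is \emph{tor-independent} if $f$ is tor-independent of every $T\to X$ whose image misses $U$.

\begin{theorem}[{\cite[Thm.~C, Thm.~6.4, Prop.~7.1, Prop.~3.7]{HR}}]\label{T:HR}
Let \eqref{E:sq} be a weak Mayer--Vietoris square.
\begin{enumerate}
\item\label{HR:et} \'Etale algebraic spaces over $X$ are equivalent to triples of \'etale algebraic spaces.
\item\label{HR:rig} If the square is strictly local, then $H^0(U,F)=H^0(U',F)$ for every \'etale sheaf of sets $F$ on $U$.
\item\label{HR:ff} If the square is tor-independent, then $\Phi_W$ is fully faithful for all $W$, and is an equivalence if $W$ is Deligne--Mumford.
\item\label{HR:dom} Smooth-locally on $X$, some \'etale neighborhood of $f^{-1}(Z)$ in $X'$ is quasi-affine over $X$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{L:shrink}
Let $X''\to X'\to X$ be such that $X'$ and $X''$ both define flat Mayer--Vietoris squares for $U\subseteq X$. Restriction of triples with values in $W$ from $X'$ to $X''$ is fully faithful, and is an equivalence if $X''\to X'$ is \'etale. In particular, a triple is effective if its restriction is.
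\end{lemma}
\begin{proof}
A morphism $T\to X'$ missing $U'$ is the base change of $T\to X$. It follows that $X''\to X'$ is a tor-independent Mayer--Vietoris square for $U'$. Apply Theorem~\ref{T:HR}\eqref{HR:ff}. If $X''\to X'$ is \'etale, this square is a pushout \cite[Thms.~A, B]{Ry}.
\end{proof}

By Theorem~\ref{T:HR}\eqref{HR:ff} and descent, effectivity is smooth-local on $X$. By Theorem~\ref{T:HR}\eqref{HR:dom} and the lemma, we may therefore assume that $X$ is affine and $X'$ is quasi-affine. We may even assume that $X'$ is affine. Indeed, $f^{-1}(Z)$ is closed in $\Spec\Gamma(X',\cO)$, so we can invert a function that is $1$ on $f^{-1}(Z)$ and vanishes outside $X'$.

\begin{lemma}\label{L:limit}
Let \eqref{E:sq} be a flat Mayer--Vietoris square of affine schemes and $z$ a geometric point of $Z$. The strictly local square $X'_z\to X_z$ of strict henselizations is a cofiltered limit of squares $E_\lambda\to X_\lambda$, where $X_\lambda$ is an affine \'etale neighborhood of $z$ and $E_\lambda$ is an affine \'etale neighborhood of $X_\lambda\times_XZ$ in $X_\lambda\times_XX'$.
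\end{lemma}
\begin{proof}
Let $E$ be an affine \'etale neighborhood of $z$ in $X'$. After an \'etale base change on $X$, the map $E\times_XZ\to Z$ has a section through $z$. Its image is open and closed. Invert a function on $E$ lifting the corresponding idempotent.
\end{proof}

\begin{lemma}\label{L:torsors}
Let $\Lambda$ be a torsion-free abelian group and $S$ a scheme. Then $H^1(S,\Lambda)=0$ if $S$ is irreducible and geometrically unibranch, or if $S$ is qcqs and $H^1(S,\Z)=0$.
\end{lemma}
\begin{proof}
In the first case $\Lambda=\eta_*\Lambda$ for the generic point $\eta$, so $H^1(S,\Lambda)$ embeds in $H^1(\eta,\Lambda)=0$. In the second, write $\Lambda$ as a filtered union of lattices.
\end{proof}

\begin{lemma}\label{L:components}
Let $E\to S$ be a smooth quasi-separated morphism of algebraic spaces with a section, where $S$ is qcqs. The connected components of the fibers that meet the section form an open subspace $E^\circ\subseteq E$. It is quasi-compact if $E$ is.
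\end{lemma}
\begin{proof}
If $E$ is quasi-compact, then $E^\circ$ is the preimage of a section of the finitely presented \'etale space $\pi_0(E/S)$ of \cite[Thm.~2.5.2]{Ro}. In general, the connected components of the fibers are irreducible. So $E^\circ$ is the union of the $\Omega^\circ$, where $\Omega$ runs over the quasi-compact opens containing the section.
\end{proof}

\section{Gluing of quasi-separated algebraic spaces}\label{S:qs}
The aim of this section is the following result.

\begin{theorem}\label{T:qs}
For a flat Mayer--Vietoris square of affine schemes, every triple of quasi-separated algebraic spaces is effective.
\end{theorem}

We use the following case of \cite[Thm.~1.2]{AHHR}.

\begin{theorem}\label{T:AHHR}
Let $Y_0$ be a closed subspace of a quasi-separated algebraic space $Y$. Every affine scheme \'etale over $Y_0$ is the restriction of an affine scheme \'etale over $Y$.
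\end{theorem}

We will complete along one equation of $Z$ at a time. Over non-noetherian rings this requires derived completions. In this section, therefore, a \emph{ring} is a connective $\mathbb E_\infty$-ring, a \emph{space} is a spectral Deligne--Mumford stack whose truncation is an algebraic space, and base change is derived. The \'etale site of a space, and whether it is affine, depend only on its truncation. See \cite[\S1.4, \S7.3]{Lu} for these notions and for completions.

A \emph{derived square} consists of a map $A\to A'$ and a finitely generated ideal $I\subseteq\pi_0A$ such that $M\simeq M\otimes_AA'$ for every $A$-module $M$ that vanishes on $U=\Spec A\smallsetminus V(I)$. It suffices to check this on a Koszul complex, since it generates these modules under colimits and shifts. Examples are flat Mayer--Vietoris squares of affine schemes, completions along finitely generated subideals of $I$, and maps on whose fiber some $t\in I$ acts invertibly. Derived squares are stable under base change, and their truncations are weak Mayer--Vietoris squares. Let $\Phi$ be the functor from spaces over $A$ to triples.

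\begin{lemma}\label{L:derived}
The following hold for a derived square.
\begin{enumerate}
\item $\Phi$ is fully faithful.
\item A triple is effective if it has an \'etale cover by an effective triple.
\item If $I=(t)$, then every triple of affine spaces comes from an affine space.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We must show that a space $S$ over $A$ is the pushout, among spaces, of $S'=S\otimes_AA'$ and $S_U$ along $S'_U$. A map to a space is a morphism of \'etale topoi together with a local map of structure sheaves. Ordinary topoi suffice here because the target is $1$-localic. By Theorem~\ref{T:HR}\eqref{HR:et}, the topos of $S$ is the pushout of the other three. For $\Spec B$ \'etale over $S$, the fiber of $B\to R\Gamma((\Spec B)_U,\cO)$ vanishes on $U$, so it is unchanged by $-\otimes_AA'$. Hence $\cO_S$ is the fiber product of the direct images of the other three structure sheaves. Finally, locality can be checked at points, and $S'\amalg S_U\to S$ is surjective.

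(2) Let the cover be $\Phi(V)$. Each term of its \v Cech nerve is \'etale over $\Phi(V)$ by each projection. By Theorem~\ref{T:HR}\eqref{HR:et} and (1), the nerve comes from an \'etale groupoid on $V$. Its quotient induces the given triple. It has trivial stabilizers, as can be checked over $A'$ and $U$, so it is a space.

(3) Let $B'$ and $B_U$ be the given rings and put $B=B'\times_{B'[1/t]}B_U$. The cokernel of $\pi_0B'\to\pi_0B'[1/t]$ is $t$-power torsion and is generated over $\pi_0A'$ by the image of $\pi_0B_U$. Since $\pi_0A$ surjects onto each $\pi_0A'/t^n$, the map from $\pi_0B_U$ to this cokernel is surjective. Thus $B$ is connective. We have $B[1/t]=B_U$ and $B/t=B'/t$. So $B\otimes_AA'\to B'$ is an equivalence both modulo $t$ and after inverting $t$, and hence is an equivalence.
\end{proof}

The next argument is an approximation in the spirit of Elkik \cite{El}. The idea of lifting along a polynomial presentation of $A'$ comes from Mathew's argument in \cite[App.~A]{EHKSY}.

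\begin{lemma}\label{L:principal}
For a derived square with $I=(t)$, every triple $(Y',Y_U)$ of quasi-separated spaces comes from a quasi-separated space.
\end{lemma}
\begin{proof}
Quasi-separatedness descends along the quasi-compact surjection $\Spec A'\amalg U\to\Spec A$, so only effectivity is at issue. An affine \'etale $V_U\to Y_U$ gives the affine \'etale triple $(V_U\otimes_AA',V_U)$. By Lemma~\ref{L:derived}, it therefore suffices to prove the following: given an affine \'etale $V'\to Y'$, there is an affine triple, \'etale over $(Y',Y_U)$, whose first component agrees with $V'$ modulo $t$.

This statement only involves \'etale sites, so we pass to truncations and use classical base change from $A$ to $A'$. Replace $Y_U$ by a quasi-compact open containing the image of $V'[1/t]$, and $Y'$ by the union of $Y_U\otimes_AA'$ and the image of $V'$. Both are now qcqs.

Write $A'$ as a quotient of a polynomial ring $P$ over $A$. By Theorem~\ref{T:AHHR}, $V'[1/t]$ extends to an affine scheme \'etale over $Y_U\otimes_AP$. The extension is defined using finitely many variables. We thus obtain an affine scheme $\mathcal V$, \'etale over $Y_U\times\mathbb A^N$, and a point $a'\in A'^N$ at which its fiber is $V'[1/t]$.

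Let $P_n=A'[y_n]$, where $y_n$ is an $N$-tuple of variables, with transition maps $y_n\mapsto ty_{n+1}$ and colimit $P_\infty$. Identify $\Spec P_n[1/t]$ with $\mathbb A^N_{A'[1/t]}$ by $x=a'+t^ny_n$. The element $t$ acts invertibly on the kernel of the augmentation $P_\infty\to A'$, so this map is a derived square. For this square, $(V',\mathcal V\otimes_AA')$ is an affine triple, \'etale over the triple of $Y'\otimes_{A'}P_\infty$. By Lemma~\ref{L:derived} and Theorem~\ref{T:HR}\eqref{HR:et}, it comes from an affine scheme \'etale over $Y'\otimes_{A'}P_\infty$. For some $n$, this descends to an affine scheme $V_n$ \'etale over $Y'\otimes_{A'}P_n$. We have $V_n[1/t]=\mathcal V\otimes_AA'$, and the fiber of $V_n$ at $y_n=0$ is $V'$.

Choose $a\in A^N$ and $b\in A'^N$ with $a=a'+t^{n+1}b$. The fiber of $V_n$ at $y_n=tb$ and the fiber of $\mathcal V$ at $a$ form the required triple.
\end{proof}

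\begin{proof}[Proof of Theorem~\ref{T:qs}]
Let the square be given by $A\to A'$ and $I=(t_1,\dots,t_r)$. For a derived square $(A\to R,I)$, let $\mathcal T(R)$ be the category of its quasi-separated triples. If $(R\to R_1,I)$ is also a derived square, then $\mathcal T(R)\to\mathcal T(R_1)$ is fully faithful by Lemma~\ref{L:derived}(1).

Let $A_k$ be the derived completion of $A$ along $(t_1,\dots,t_k)$. It is connective and is the $t_k$-completion of $A_{k-1}$. Given $(Y_k,Y_U)\in\mathcal T(A_k)$, Lemma~\ref{L:principal} glues $Y_k$ and $Y_U\otimes_AA_{k-1}[1/t_k]$ to a quasi-separated space $Y_{k-1}$ over $A_{k-1}$. The spaces $Y_{k-1}|_U$ and $Y_U\otimes_AA_{k-1}$ have the same triple for the square $(A_{k-1}\to A_k,(t_k))$. They are therefore identified by Lemma~\ref{L:derived}(1). Hence $\mathcal T(A_{k-1})\to\mathcal T(A_k)$ is an equivalence.

Since $A_r$ is also the $I$-completion of $A'$, the equivalence $\mathcal T(A)\to\mathcal T(A_r)$ factors through the fully faithful functor $\mathcal T(A')\to\mathcal T(A_r)$. So our triple comes from a space over $A$. As $A'$ is flat, it also comes from the truncation of that space.
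\end{proof}

\section{Bounded algebraic spaces}\label{S:bounded}
We return to classical algebraic spaces and introduce a substitute for quasi-separatedness.

A \emph{chart} of an algebraic space $Y$ is a pair $(Q,R)$, where $Q$ is an affine scheme \'etale over $Y$ and $R\subseteq Q\times_YQ$ is a symmetric quasi-compact open containing the diagonal. Let $R^n$ be the $n$-fold composite of $R$ and let $R^\infty=\bigcup_n R^n$. Then $Q/R^\infty$ is a quasi-compact algebraic space, \'etale over $Y$. It is quasi-separated if and only if $R^n=R^{n+1}$ for some $n$. This holds if and only if the geometric fibers of $R^\infty\to Q$ have bounded finite cardinality.

\begin{definition}
An algebraic space is \emph{bounded} if $Q/R^\infty$ is quasi-separated for each of its charts $(Q,R)$.
\end{definition}

\begin{lemma}\label{L:bounded}
Let $Y$ be an algebraic space.
\begin{enumerate}
\item Every morphism $S\to Y$ with $S$ qcqs factors through $Q/R^\infty$ for some chart.
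\item If the geometric fibers of $R^\infty\to Q$ over the generic points of $Q$ have at most $d$ points, then all its geometric fibers do.
\item Quasi-separated spaces are bounded. Boundedness passes to \'etale $Y$-spaces, disjoint unions and filtered colimits along \'etale maps. It descends along affine \'etale surjections.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose an affine \'etale cover $S_1\to S$ that lifts to some $Q$, and let $R$ contain the image of $S_1\times_SS_1$.

(2) The map $R^\infty\to Q$ is \'etale and separated. So distinct points of a geometric fiber extend to disjoint sections over the strict henselization.

(3) If $Y$ is quasi-separated, then $Q\times_YQ\to Q$ has bounded fibers. A chart of an \'etale $Y$-space is a chart of $Y$. A chart of a disjoint union splits into finitely many charts, and a chart of a filtered colimit comes from a finite stage. Charts pull back along affine \'etale surjections, compatibly with $R^\infty$.
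\end{proof}

The next result generalizes the covering $\mathbb G_a\to\mathbb G_a/\Z$ in characteristic zero. Its proof imitates the construction of the universal cover of a Lie group. Let $k$ be an algebraically closed field.

\begin{proposition}\label{P:group}
Let $H$ be a connected smooth group algebraic space over $k$. There is a central extension $1\to\Gamma\to\widetilde H\to H\to1$ with $\Gamma$ constant, such that $\widetilde H$ is a filtered colimit of qcqs algebraic spaces \'etale over $H$.
\end{proposition}
\begin{proof}
Call a pointed smooth morphism $(S,e)\to(H,1)$ \emph{admissible} if $S$ is connected and qcqs. Such an $S$ is irreducible. Let $\mathcal C$ be the category of admissible \'etale morphisms. All maps below are pointed and over $H$.

\emph{(i) Every admissible $S$ maps to an object of $\mathcal C$.} Apply Lemma~\ref{L:components} to a projection $S\times_HS\to S$ and the diagonal. We get an open equivalence relation $\mathcal R$ whose classes are the connected components of the geometric fibers of $S\to H$. Let $\Omega\subseteq\mathcal R$ be a quasi-compact open containing the diagonal. If $s_1$ and $s_2$ lie in one component, then the fibers of $\Omega$ over them are nonempty opens of that irreducible component, so they meet. Thus $\mathcal R=\Omega^{-1}\circ\Omega$ is quasi-compact, and $S/\mathcal R\in\mathcal C$.

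\emph{(ii) Two maps $a,b\colon S\to T$, with $S$ admissible and $T\in\mathcal C$, become equal under some $T\to T_1$ in $\mathcal C$.} The image $D$ of the smooth map $(a,b)\colon S\to T\times_HT$ is an irreducible quasi-compact open. It meets the diagonal $\Delta$, which is open. Choose an affine \'etale cover $Q\to T$, and let $R\subseteq Q\times_HQ$ be the preimage of $\Delta\cup D\cup D^{-1}$. Then $Q\times_TQ$ is dense in $R$, so it agrees with $R^\infty$ over the generic points of $Q$. By Lemma~\ref{L:bounded}(2), we may take $T_1=Q/R^\infty$.

Given $T_1,T_2\in\mathcal C$, apply (i) to the multiplication $T_1\times T_2\to H$ and restrict to the two factors. Together with (ii), this shows that $\mathcal C$ is filtered. Let $\widetilde H$ be its colimit. It is connected, and every admissible $S$ has a unique pointed lift to $\widetilde H$.

In particular, multiplication and inversion lift to $\widetilde H$. Associativity and the unit law follow from uniqueness. The map $x\mapsto xx^{-1}$ takes values in the discrete fiber $\Gamma$ over $1$, so it is constant. Hence $\widetilde H\to H$ is an \'etale homomorphism. It is surjective because $H$ is connected, and $\Gamma$ is central because $\widetilde H$ is connected.
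\end{proof}

\begin{proposition}\label{P:fiber}
Let $W_0\to W$ be a smooth morphism from an affine scheme to an algebraic stack. Let $w\in W(k)$ and $Y=\Spec k\times_WW_0$. There are a $\Q$-vector space $\Lambda$ and a $\Lambda$-torsor $\widetilde Y\to Y$ such that $\widetilde Y$ is bounded.
\end{proposition}
\begin{proof}
The group $G=\operatorname{Aut}(w)$ is locally of finite type over $k$, and $G\times Y$ is the closed subspace $Y\times_{W_0\times\Spec k}Y$ of $Y\times_kY$. Let $H$ be the identity component of $G_{\mathrm{red}}$, a smooth closed subgroup. Then $L=Y/H$ is a smooth separated algebraic space, and $Y\to L$ is an $H$-torsor.

Take $\widetilde H$ and $\Gamma$ as in Proposition~\ref{P:group} and put $\Lambda=\Gamma\otimes\Q$. Pushing out gives a central extension $1\to\Lambda\to H_1\to H\to1$. If $\eta$ is the generic point of a connected component of $L$, then $\Lambda=R\eta_*\Lambda$ on that component. This is because strict henselizations are domains and $\Q$-vector spaces have no higher Galois cohomology. Hence $H^2(L,\Lambda)=0$, and $Y$ lifts to an $H_1$-torsor $\widetilde Y\to L$. The map $\widetilde Y\to Y$ is a $\Lambda$-torsor.

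To check boundedness we may assume that $L$ is quasi-compact. Choose an affine \'etale cover $L_1\to L$ trivializing $\widetilde Y$. The pull-back of $\widetilde Y$ is a disjoint union of copies of $L_1\times\widetilde H/\Gamma_{\mathrm{tors}}$. This is the filtered colimit of the spaces $L_1\times\widetilde H/\Gamma_0$ with $\Gamma_0\subseteq\Gamma$ finite. Each of these has the finite \'etale cover $L_1\times\widetilde H$, a filtered colimit of quasi-separated spaces. Now apply Lemma~\ref{L:bounded}(3).
\end{proof}

\section{Pushouts and $\Z$-torsors}\label{S:pushouts}
For an $X$-scheme $T$, write $U_T=U\times_XT$ and $U'_T=U'\times_XT$. We first show that the vanishing conditions suffice.

\begin{theorem}\label{T:suff}
Let \eqref{E:sq} be a strictly local flat Mayer--Vietoris square. Assume that $H^1(U'_{T^+},\Z)=0$ for all integral closed $T\subseteq X$. If $X$ has finitely many irreducible components, it is enough to assume this for the components.

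Let $\xi$ be a triple with values in $W$. Let $W_0\to W$ be a smooth morphism from an affine scheme whose image contains the image of the closed point of $X'$. Then $\xi$ lifts to $W_0$. In particular, the square is a pushout.
\end{theorem}
\begin{proof}
Put $Y'=X'\times_WW_0$ and $Y=U\times_WW_0$. We need a section of the triple $(Y',Y)$. Choose an affine \'etale $V'\to Y'$ with nonempty closed fiber. It is smooth over $X'$, so it has a section. Replace $V'$ by $V'^\circ$ (Lemma~\ref{L:components}) and put $S=V'\times_XU$. Then $S$ is qcqs, and $S\to U'$ is smooth with a section and geometrically connected fibers.

\emph{Step 1: for each $u\in U$, the map $S\to Y$ factors through an \'etale $Y$-space $N_u$ that is quasi-separated over some affine constructible locally closed subscheme $C_u\subseteq U$ containing $u$.} Under the weaker hypothesis, we claim this only for generic $u$.

Let $T$ be the closure of $u$ in $X$ and $k$ the function field of $T^+$. Put $Y^+=Y\times_XT^+$ and $S^+=S\times_XT^+$. Let $\widetilde Y_k\to Y_k$ be the $\Lambda$-torsor of Proposition~\ref{P:fiber}. The strict henselizations of $Y^+$ have normal integral generic fibers over $T^+$. By Lemma~\ref{L:torsors}, the direct image of $\widetilde Y_k$ is therefore a $\Lambda$-torsor $\mathcal P$ on $Y^+$ extending $\widetilde Y_k$.

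We show that its pull-back $\mathcal P_S$ to $S^+$ is trivial. By hypothesis and Lemma~\ref{L:torsors}, the section of $S^+\to U'_{T^+}$ lifts to $\mathcal P_S$. Form the open subspace $\mathcal P_S^\circ$ with respect to this lift. The torsor is trivial on the geometric fibers of $S^+\to U'_{T^+}$, since they are smooth and connected. So the \'etale map $\mathcal P_S^\circ\to S^+$ is bijective on geometric points, and is an isomorphism.

The map $q\colon Y^+\to Y$ is integral, so $q_*$ commutes with base change \cite[Exp.~VIII, 5.6]{SGA4}. Our trivialization thus gives a $Y$-morphism $S\to q_*\mathcal P$. It factors through $N_u=Q/R^\infty$ for some chart $(Q,R)$ of $q_*\mathcal P$. The counit is an \'etale map $(q_*\mathcal P)_k\to\widetilde Y_k$. Hence $(q_*\mathcal P)_k$ is bounded, and $R^n_k=R^{n+1}_k$ for some $n$. By Chevalley's theorem, the image of $R^{n+1}\smallsetminus R^n$ in $U$ is constructible. It does not contain $u$, so we may take $C_u$ in its complement.

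\emph{Step 2: $S\to Y$ factors through a qcqs algebraic space $E_U$ \'etale over $Y$.} The constructible topology is compact, so finitely many $C_{u_i}$ cover $U$. Let $N$ be the fiber product of the $N_{u_i}$ over $Y$. Then $S$ maps to $N$, and $N$ is bounded over each $C_{u_i}$ by Lemma~\ref{L:bounded}(3). Counting points in fibers shows that $N$ is bounded. Under the weaker hypothesis, take for $u_i$ the generic points of $U$. Then $N$ is bounded by Lemma~\ref{L:bounded}(2), since it is flat over $U$. In either case, Lemma~\ref{L:bounded}(1) provides $E_U$.

\emph{Step 3: gluing.} Put $E_{U'}=E_U\times_UU'$, and let $E'=V'\amalg_SE_{U'}$ be the pushout among \'etale $Y'$-spaces. Its restriction to $U'$ is $E_{U'}$. It is qcqs, because
\[
V'\times_{E'}E_{U'}=S\quad\text{and}\quad V'\times_{E'}V'=\Delta(V')\cup(S\times_{E_{U'}}S)
\]
are quasi-compact. By Theorem~\ref{T:qs}, $(E',E_U)$ comes from an algebraic space $E\to X$. This space is smooth by flat descent and has nonempty closed fiber, so it has a section. We obtain a section of $(Y',Y)$.

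The lift of $\xi$ to $W_0$ is effective by Theorem~\ref{T:HR}\eqref{HR:ff}, and hence so is $\xi$.
\end{proof}

\begin{corollary}\label{C:suff}
A flat Mayer--Vietoris square of affine schemes is a pushout if $X'_z\to X_z$ satisfies the hypothesis of Theorem~\ref{T:suff} for every geometric point $z$ of $Z$.
\end{corollary}
\begin{proof}
Given a triple, the lift provided by the theorem is a section of a triple of smooth algebraic spaces. It is therefore defined on one of the squares $E_\lambda\to X_\lambda$ of Lemma~\ref{L:limit}. By Theorem~\ref{T:HR}\eqref{HR:ff} and Lemma~\ref{L:shrink}, the triple is effective over $X_\lambda$. These neighborhoods and $U$ cover $X$.
\end{proof}

We now turn $\Z$-torsors into non-effective triples.

\begin{proposition}\label{P:obstruction}
Consider a strictly local flat Mayer--Vietoris square with $X=\Spec A$, where $Z$ is cut out by nonzerodivisors $t_1,\dots,t_r$. Assume either that $B=A$, or that $A$ is normal and $B\supseteq A$ is a finite extension domain. If $H^1(U_B,\Z)\to H^1(U'_B,\Z)$ is not surjective, then there are a smooth commutative group algebraic space $G\to X$ and an element $\gamma\in G(U')$ that does not lie in $G(X')+G(U)$. Consequently, $\Phi_{BG}$ is not an equivalence.
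\end{proposition}
\begin{proof}
Let $F$ be the direct image of $\Z$ along $U_B\to U$. Choose $c\in H^1(U',F)=H^1(U'_B,\Z)$ not coming from $H^1(U,F)$. We will embed $F$ in a smooth group in which $c$ dies.

Choose algebra generators $b_\alpha$ of $B$, monic equations for them, and a nonzero finite free $A$-algebra $C$ over which the equations split, with roots $c_{\alpha l}$. Let $\mathcal B\subseteq B\otimes_AC$ be the finite set of subproducts of $\prod(b_\alpha-c_{\alpha l})$. For each point $x$ of a geometric fiber of $\Spec B\otimes_AC\to\Spec C$, some $b\in\mathcal B$ is nonzero at $x$ and vanishes at the other points of that fiber. If $B=A$, we take $C=A$ and $\mathcal B=\{1\}$.

\emph{Characters.} Let $V\to U$ be \'etale with $V$ affine, and let $D\subseteq V\times_X\Spec B$ be open and closed. If $A$ is normal, the generic norm of a polynomial with coefficients in $\cO(D)$ has coefficients in $\cO(V)$. So the generic norm restricts to a map
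\[
N_D\colon\cO(D)\otimes_AC[s]\to\cO(V)\otimes_AC[s].
\]
If $B=A$, we use the ordinary norm. For $b\in B\otimes_AC$, put $d=N_{B/A}(1+sb)\in1+sC[s]$. Sending the characteristic function of $D$ to $N_D(1+sb)$ defines a homomorphism $\chi_b\colon F\to\Gm$ over $U\times_X\Spec C[s,1/d]$. It is trivial along $s=0$. On a geometric fiber it is given by
\begin{equation}\label{E:chi}
\varphi\mapsto\prod_x\bigl(1+sb(x)\bigr)^{e_x\varphi(x)}.
\end{equation}
Here $e_x\geq1$ is the generic rank of the local factor of $B$ at $x$ over the strict henselization.

\emph{Killing $c$.} Let $t$ be one of the $t_i$. We claim that the line bundle $\mathcal L=\chi_b(c)$ on $U'\times_X\Spec C[s,1/d]$ is trivial along $s=t^M$ for all $M\gg0$. It has a trivialization $\ell$ along $s=0$. Lift $\ell$ to a section over the affine open $t\neq0$ and clear denominators. This gives a global section $\sigma$ of $\mathcal L$ restricting to $t^n\ell$ along $s=0$.

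Locally $\sigma=t^n\widetilde\ell+s\mu$ with $\widetilde\ell$ lifting $\ell$. For $M>n$, the restriction of $\sigma$ to $s=t^M$ is therefore divisible by the nonzerodivisor $t^n$, and the quotient generates along $t=0$. Over $t\neq0$, the section $\sigma$ generates wherever a certain function $1+sh$ is invertible, where $h\in(\cO(X')\otimes_AC)[s,1/d,1/t]$. For $M\gg0$, the value $1+t^Mh(t^M)$ lies in $1+t(\cO(X')\otimes_AC)$ and is a unit. This proves the claim.

\emph{Injectivity.} Take $M$ large. Let $\chi\colon F\to\Gm^N$ over $U_C$ have as components all $\chi_b|_{s=t_i^M}$ and $\chi_{b^6}|_{s=t_i^{6M}}$, for $b\in\mathcal B$ and $1\leq i\leq r$. Then $\chi(c)=0$.

Let $\varphi\neq0$ lie in a geometric fiber of $F$ over $U_C$. Choose $x$ with $\varphi(x)\neq0$, an element $b\in\mathcal B$ isolating $x$, and $i$ with $t_i(x)\neq0$. Put $\tau=(t_i^Mb)(x)\neq0$. If $\chi(\varphi)=1$, then $1+\tau$ and $1+\tau^6$ are roots of unity, by \eqref{E:chi}. Choose a valuation $v$ of $k(x)$ dominating the image of $A$. Then $v(\tau)>0$. So the residue characteristic is a prime $p$, the field $k(x)$ has characteristic zero, and both roots of unity have $p$-power order. Hence $v(\tau)$ and $6v(\tau)$ both have the form $v(p)/(p^a(p-1))$. This is impossible, since $6$ is not a prime power.

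\emph{The group.} Let $G_0$ be the Weil restriction of $\Gm^N$ from $C$ to $A$. The map $j_!F\to G_0$ induced by $\chi$ is injective on geometric fibers and has \'etale source, so it is a monomorphism. Put $G=G_0/j_!F$. Since $c$ dies in $H^1(U',G_0)=H^1(U'_C,\Gm^N)$, it is the boundary of some $\gamma\in G(U')$. Boundaries of elements of $G(X')$ vanish because $X'$ is strictly local. Boundaries of elements of $G(U)$ come from $H^1(U,F)$. Thus $\gamma\notin G(X')+G(U)$.

Finally, glue the trivial $G$-torsors on $X'$ and $U$ by $\gamma$. Every $G$-torsor on $X$ is trivial, so this triple is not effective.
\end{proof}

\begin{corollary}\label{C:nec}
Let \eqref{E:sq} be a flat Mayer--Vietoris square of affine schemes and $z$ a geometric point of $Z$. Assume that $Z$ is cut out by finitely many functions that are nonzerodivisors on $X_z$. If the square is a pushout over the local ring at $z$ of every \'etale neighborhood of $z$, then $H^1(U\times_XX_z,\Z)\to H^1(U\times_XX'_z,\Z)$ is surjective.
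\end{corollary}
\begin{proof}
Otherwise take $G$ and $\gamma$ from the proposition, with $B=A=\cO(X_z)$. Localize the $X_\lambda$ of Lemma~\ref{L:limit} at $z$. The group $G$ is the quotient of $\Gm^{2r}$ by $j_!\Z$, embedded by $(1+t_i^M,1+t_i^{6M})_i$. The injectivity argument works over any local ring, so $G$ is defined over $X_\lambda$. For large $\lambda$, the element $\gamma$ is defined over $U\times_XE_\lambda$. By Lemma~\ref{L:shrink}, the resulting triple extends to the square over $X_\lambda$. It is then effective, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT:local}]
Sufficiency in (1) is Theorem~\ref{T:suff}. For (2), a finite $X$-scheme is a finite disjoint union of strictly henselian local schemes. If $T_1$ is an integral closed subscheme of it with image $T\subseteq X$, then $T_1^+\cong T^+$. So Theorem~\ref{T:suff} applies again.

For necessity, take $T=X$ in (1). Let $\Spec B$ run over the integral schemes between $T^+$ and $T$ that are finite over $T$. The maps $H^1(U_B,\Z)\to H^1(U'_B,\Z)$ are surjective by Proposition~\ref{P:obstruction}. In (1) we apply it to the given square, and in (2) to its base change to $B$, discarding any equations of $Z$ that are zero. In the limit, $H^1(U'_{T^+},\Z)$ is a quotient of $H^1(U_{T^+},\Z)$, which vanishes by Lemma~\ref{L:torsors}.
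\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT:global}]
We may assume that $X$ and $X'$ are affine. Necessity follows from Corollary~\ref{C:nec} over $T$, since $H^1(U_T,\Z)=0$.

Conversely, the vanishing condition is stable under base change, so it suffices to show that the square itself is a pushout. If $T\subseteq X_z$ is integral and closed, then $T^+$ is a normal strictly henselian local scheme and $(T^+)^\natural=T^+\times_{X_z}X'_z$. So Corollary~\ref{C:suff} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT:example}]
Nagata \cite[App.~A1, Ex.~7]{Na} constructed a regular local $\mathbb C$-algebra with completion $\mathbb C[[x,s]]$ that contains $x$ and contains $g=s^2$ as a prime element. Let $A$ be its henselization. Then $A\to\widehat A$ gives a strictly local square. The element $g$ is squarefree in $A$, since henselization preserves reducedness. So is $x^4-g=(x^2-s)(x^2+s)$, since it is squarefree in $\widehat A$. Put
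\[
B=A[z,w]/(z^2-g,\ w^2-x^2-z).
\]
At a height one prime of $A$ containing $g$, the first equation is Eisenstein and the second is \'etale. At any other height one prime, the first is \'etale. The second is then \'etale or Eisenstein, because $x^2+z$ divides $x^4-g$. Thus the Cohen--Macaulay local ring $B$ is normal, and $H^1(U_B,\Z)=0$.

On the other hand, $U'_B$ has the two irreducible components $z=\pm s$. They meet in exactly two points, given by $s=0$ and $w=\pm x$. The Mayer--Vietoris sequence of this closed cover shows that $H^1(U'_B,\Z)\neq0$. Apply Proposition~\ref{P:obstruction}.
\end{proof}

\section{Mayer--Vietoris squares over noetherian rings}\label{S:noeth}
In this section we translate the vanishing condition into a count of branches. Let $A\to A'$ be a homomorphism of noetherian rings defining a flat Mayer--Vietoris square with $Z=V(I)$. Assume that $IA'$ lies in the Jacobson radical. For a henselian local $A$-algebra $R$ with $IR\neq R$, let $R^\natural$ be the henselization of $R\otimes_AA'$ at the unique prime over the maximal ideal of $R$. We call a ring \emph{irreducible} if its spectrum is.

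\begin{proposition}\label{P:branches}
The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item The square is a pushout after every base change.
\item The square is a pushout over every local ring essentially of finite type over $A$.
\item $R^\natural$ is irreducible for every strictly henselian local domain $R$ over $A$ such that $IR$ is a proper principal ideal.
\item $U'_T$ is geometrically unibranch for every normal $X$-scheme $T$.
\item $B^h$ and $(B^h)^\natural$ have the same number of minimal primes for every local ring $B$ essentially of finite type over $A$ with $IB\neq B$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use the following limit argument twice. A strictly henselian local domain $R$ over $A$ is the filtered union of the images of the henselizations of its local subalgebras essentially of finite type. Each image is again the henselization of a local ring essentially of finite type, because the kernel is finitely generated. The same holds with strict henselizations. Moreover, $R\mapsto R^\natural$ commutes with filtered colimits, and a filtered colimit of irreducible rings is irreducible.

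That (a) implies (b) is trivial.

\smallskip
(b)$\Rightarrow$(c). By the limit argument, we may assume that $R$ is the strict henselization of a local ring essentially of finite type, and that $IR=tR\neq0$. Suppose that $R^\natural$ is reducible. Choose non-nilpotent $g_1,g_2\in R^\natural$ with $g_1g_2=0$, and put $g=g_1+g_2$. For $i=1,2$, choose a minimal prime $\mathfrak p_i$ containing $g_i$ but not $g_{3-i}$. Choose a complete discrete valuation ring $(V_i,v_i)$ dominating $R^\natural/\mathfrak p_i$. By flatness, $R\to V_i$ is injective. Take $m$ with $v_i(g)+2<2mv_i(t)$ for both $i$, and $b\in R$ with $b-g\in t^{2m+1}R^\natural$.

Let $D$ be the henselization of $R[y_1,y_2]$ at the origin of the closed fiber, and let
\[
C=D[w]/(w^2-t^mw-by_1-t^{2m}y_2).
\]
Then $C$ is again the strict henselization of a local ring essentially of finite type. It is flat over $R$, and $C[1/t]$ is ind-\'etale over $R[1/t][w,y_1]$. Consider the double cover
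\[
\widetilde\Sigma=\Spec C^\natural[1/t]\to\Sigma=\Spec D^\natural[1/t]
\]
and the closed cover of $\Sigma$ by $\Sigma_i=V(g_i)$. Modulo $(g_1,g_2)$ we have $b=t^{2m+1}h$ for some $h$, and $w_0=w/t^m$ satisfies $w_0^2-w_0=thy_1+y_2$. By Hensel's lemma, the double cover splits over $\Sigma_1\cap\Sigma_2$. Let $e$ be the characteristic function of one sheet, and let $c\in H^1(\widetilde\Sigma,\Z)$ be its Mayer--Vietoris boundary.

By Corollary~\ref{C:nec}, the class $c$ comes from $\Spec C[1/t]$. Let $R^\nu$ be the normalization of $R$, and let $\nu$ denote base change to it. The ring $C^\nu[1/t]$ is normal and has finitely many minimal primes. So $c$ vanishes on $\widetilde\Sigma^\nu$ by Lemma~\ref{L:torsors}. Thus $e=\varphi_1-\varphi_2$ for locally constant functions $\varphi_i$ on the preimages of $\Sigma_i^\nu$. Their traces $\psi_i$ are locally constant and satisfy $\psi_1-\psi_2=1$ on $\Sigma_1^\nu\cap\Sigma_2^\nu$. Hence $\psi_1$ and $\psi_2+1$ glue to a locally constant function on $\Sigma^\nu$. This function is constant: $D^\nu$ is a strictly henselian normal local domain, so $\Sigma^\nu$ is connected by Theorem~\ref{T:HR}\eqref{HR:rig}.

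Now $R\to V_i$ extends to $R^\nu$. Send $y_2$ to $0$, and $y_1$ to an element of valuation $1$ or $2$ such that $v_i(by_1)$ is odd. This defines a point of $\Sigma_i^\nu$ with values in $\operatorname{Frac}V_i$. The quadratic equation is irreducible there, as its Newton polygon has a single non-integral slope. So $\psi_i$ is even at this point. The glued function thus takes both an even and an odd value, a contradiction.

\smallskip
(c)$\Rightarrow$(d). We use valuative local rings, as in Fujiwara's study of tubular neighborhoods \cite{Fu}. Let $O'$ be a strict henselization of $U'_T$, and $O$ the corresponding strict henselization of $T$. Let $K\subseteq K'$ be their residue fields. The image of $A'$ in $K'$ is a noetherian domain in which $I$ generates a nonzero proper ideal. So it lies in a rank one valuation ring $V'$ of $K'$ whose maximal ideal contains the image of $I$.

Put $V=V'\cap K$, and let $R\subseteq O$ be the preimage of $V$. Let $t$ have least valuation among a finite set of generators of $I$. Then $IR=tR$, $R[1/t]=O$ and $R/t^n=V/t^n$. Whether a pair is henselian depends only on the ideal as a non-unital ring \cite[Tag 09XI]{SP}. Since $O$ and $V$ are strictly henselian, so is the domain $R$. By (c), $R^\natural$ is irreducible. It remains to show that $R^\natural[1/t]\cong O'$.

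The element $t$ is a nonzerodivisor in $R^\natural$, and $R^\natural/t^n=V/t^n$. Put $J=\bigcap_nt^nR^\natural$, so that $J=tJ$. If $a\notin t^nR^\natural$, then $t^n\in(a,t^{n+1})$, so $a$ divides $t^n$. Hence $R^\natural[1/t]$ is local with maximal ideal $J$. It is henselian because $(R^\natural,J)$ is. Its residue field is the fraction field of the henselian rank one valuation ring $R^\natural/J$, and contains $K$ as a dense subfield. By Krasner's lemma it is separably closed.

The map $R\otimes_AA'\to V'$ extends to $R^\natural$, and the extension kills $J$. Thus $R^\natural[1/t]$ is a strictly henselian local ring, ind-\'etale over $O\otimes_AA'$, with a compatible local map to $K'$. It is therefore $O'$.

\smallskip
(d)$\Rightarrow$(e). Let $\mathfrak p$ be a minimal prime of $B^h$ and $\mathfrak P$ a prime of $B^{\sh}$ over it. Let $R$ be the normalization of $B^{\sh}/\mathfrak P$. Then $\Spec R^\natural$ surjects onto $\Spec\bigl((B^h)^\natural/\mathfrak p(B^h)^\natural\bigr)$. By flatness, it suffices to show that $R^\natural$ is irreducible. If $IR=0$, then $R^\natural=R$. Otherwise, the generic points of $\Spec R^\natural$ lie in its generic fiber over $R$, which is noetherian and lies over $U$. So $U\times_X\Spec R^\natural$ is dense and has finitely many irreducible components. It is geometrically unibranch by (d) and connected by Theorem~\ref{T:HR}\eqref{HR:rig}. Hence it is irreducible.

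\smallskip
(e)$\Rightarrow$(a). By the limit argument, $R^\natural$ is irreducible for every strictly henselian local domain $R$ with $IR\neq R$. In particular (c) holds, and hence so does (d). For normal $R$, the scheme $U\times_X\Spec R^\natural$ is therefore empty, or irreducible and geometrically unibranch. Apply Lemma~\ref{L:torsors} and Theorem~\ref{MT:global}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT:noeth}]
Assume (1) and consider a flat Mayer--Vietoris square over $X$. We may assume that $X=\Spec A$, that $Z=V(I)$, and that $X'$ is affine. Let $A'$ be the $I$-adic completion of $A$. Then $\Spec A'\to X$ factors through $X'$. By Lemma~\ref{L:shrink}, applied after base change, we may take $X'=\Spec A'$. For $B$ as in (e), the maps $B^h\to(B^h)^\natural\to\widehat B$ are faithfully flat, so (1) implies (e). This proves the last assertion of the theorem. It also proves (2), because (1) passes to local rings essentially of finite type.

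Conversely, assume (2) and let $B$ be such a local ring. Apply the implication (b)$\Rightarrow$(e) to $B\to\widehat B$ and the maximal ideal.
\end{proof}

We finish by comparing algebraic branches with conditions on formal fibers.

\begin{proposition}\label{P:fibers}
Let $A$ be a noetherian ring. If $A$ has algebraic branches, then its formal fibers are geometrically unibranch. The converse holds if the formal fibers are geometrically reduced, for example if $A$ is Nagata. If $\dim A\leq1$, then $A$ has algebraic branches.
\end{proposition}
\begin{proof}
Consider the squares $A_{\mathfrak p}\to\widehat{A_{\mathfrak p}}$ for primes $\mathfrak p$ of $A$, with $I$ the maximal ideal. For $B$ as in (e), the ring $(B^h)^\natural$ is the henselization of an excellent local ring. So it has as many minimal primes as its completion $\widehat B$ \cite[7.8.3(vii), 18.6.12]{EGA}. Thus $A$ has algebraic branches if and only if all these squares satisfy the conditions of Proposition~\ref{P:branches}.

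The first assertion is (d) with $T$ the spectrum of a field. If $\dim A\leq1$, then $U$ and $U'$ are artinian. So (d) holds, because being geometrically unibranch is preserved by field extensions \cite[6.15.7]{EGA}.

Finally, suppose that the formal fibers are geometrically reduced and geometrically unibranch. The fibers of $\Spec(B^{\sh})^\natural\to\Spec B^{\sh}$ are then noetherian and geometrically unibranch. They are also connected, since a flat morphism of noetherian schemes with geometrically reduced fibers is locally $0$-acyclic \cite[Exp.~XV, Thm.~4.1]{SGA4}. So they are irreducible. They surject onto the fibers of $\Spec(B^h)^\natural\to\Spec B^h$, and (e) follows.
\end{proof}

\end{document}
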